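# A one-page proof of the Hosseini–Lovett theorem on the sumset of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini and Lovett proved that every subset $A$ of a finite abelian group has a large subset whose spectrum has a sumset not much larger than the Parseval bound. We show that it suffices to take a subset $B$ maximizing $\|\widehat{1_B}\|_p/|B|^{1-\eta}$, for a large even $p$ and a small $\eta$. The proof uses no regularity and no iteration. It also improves the dependence of the constant on $1/\delta$ from doubly to singly exponential.

## 1. Introduction

Let $G$ be a finite abelian group of order $N$, and write its dual group $\widehat G$ additively. Put $\widehat f(\xi)=\sum_{x\in G}f(x)\xi(x)$. The spectrum of a nonempty set $A\subseteq G$ is the symmetric set
$$\operatorname{Spec}_\varepsilon(A)=\{\xi\in\widehat G:\ |\widehat{1_A}(\xi)|\ge\varepsilon|A|\}.$$

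### Previous results

Parseval's identity gives $|\operatorname{Spec}_\varepsilon(A)|\le\varepsilon^{-2}N/|A|$. Chang [1] bounded the dimension of the spectrum, but her bound is trivial when $|A|\le N^{1/2}$ and $\varepsilon$ is small. The sumset of the spectrum can be all of $\widehat G$. This happens for fixed $\varepsilon<1/2$ and large $n$ when $A$ is the union of two complementary $n$-dimensional subspaces of $\mathbb F_2^{2n}$. The main theorem of Hosseini and Lovett says that passing to a large subset removes this obstruction.

**Theorem A** ([3, Theorem 1.2]). *Let $0<\delta<\alpha<1/2$ and $0<\varepsilon<1/2$, and let $|A|\ge N^\alpha$. Then there is $A'\subseteq A$ with $|A'|\ge|A|/C$ and*
$$|\operatorname{Spec}_\varepsilon(A')+\operatorname{Spec}_\varepsilon(A')|\le C\,N^{1-\alpha+\delta},$$
*where $C\le\exp\big((1/\varepsilon)^{O(1/\delta)}\big)$.*

The proof in [3] is the only one I know of. It defines regularity for a matrix of character values and bounds the sumset in the regular case. In the irregular case it obtains an increment, using step-function approximations and a case analysis. It then analyses two interleaved iterations, one raising the spectral threshold and one lowering it.

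### What is new

We replace all of this by one extremal choice, and obtain a stronger statement.

**Theorem 1.** *Let $0<\varepsilon,\delta\le1$. Every nonempty $A\subseteq G$ has a subset $B$ with*
$$|B|\ge(\varepsilon/8)^{8/(\varepsilon^2\delta)}\,|A|
\qquad\text{and}\qquad
|\operatorname{Spec}_\varepsilon(B)+\operatorname{Spec}_\varepsilon(B)|\le(8/\varepsilon)^{4/\delta}\,\frac{N^{1+\delta}}{|B|}.$$

Theorem A follows with $A'=B$ and $C=(8/\varepsilon)^{12/(\varepsilon^2\delta)}$. Indeed, for $\varepsilon,\delta<1/2$,
$$\log C=12\cdot\varepsilon^{-2}\cdot\delta^{-1}\cdot\log(8/\varepsilon)\le\varepsilon^{-4}\cdot\varepsilon^{-2}\cdot\varepsilon^{-1/\delta}\cdot\varepsilon^{-2}\le(1/\varepsilon)^{5/\delta}.$$
Our $\log C$ is linear in $1/\delta$, whereas the bound in [3] is exponential in $1/\delta$. For fixed $\varepsilon$, taking $\delta=(\log N)^{-1/2}$ makes every loss $\exp(O(\sqrt{\log N}))$. The corresponding loss from Theorem A is $N^{O(1/\log\log N)}$.

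Section 2 is the whole proof. It uses only orthogonality of characters and the standard inequalities. Section 3 is a supplement, which derives the companion result of [3] on doubling constants from the same lemma.

**Sources of ideas.** The final count in Step 3 is a weighted form of the count of differences in [3, Lemma 2.3]. Step 1 uses, and reproves, the Hardy–Littlewood majorant property for even exponents [2]. Shkredov [5] refined sets according to their even Fourier moments in his work on connected sets. Replacing an iteration by a subset that is extremal for a ratio is in the spirit of Petridis [4].

## 2. Proof of Theorem 1

Norms on $\widehat G$ use counting measure, and $\mathbb E_B$ denotes the average over $B$. For nonempty $B\subseteq G$ put $u_B=|\widehat{1_B}|/|B|$. We have $0\le u_B\le1=u_B(0)$. This and Parseval's identity give
$$1\le\|u_B\|_p\le N^{1/p},\qquad \|u_B\|_2^2=N/|B|.\tag{1}$$

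The idea is that for extremal $B$, each $\gamma$ in the spectrum lets us bound $u_B$ by a multiple of its translate by $\gamma$, plus an error of norm slightly less than $\|u_B\|_p$. When $p$ is large, taking the maximum of two such errors costs almost nothing. So any two of these translates must overlap.

**Lemma 2.** *Let $0<\varepsilon\le1$, let $p$ be a positive even integer, and let $1/p\le\eta\le\varepsilon^2/8$. Let $B$ maximize $|B|^\eta\|u_B\|_p$ among the nonempty subsets of $A$. Write $u=u_B$ and $S=\operatorname{Spec}_\varepsilon(B)$. Then $|B|\ge N^{-1/(\eta p)}|A|$ and*
$$|S+S|\le\frac{(8/\varepsilon)^p}{\|u\|_p^p}\sum_{\xi,\zeta\in\widehat G}\min\{u(\xi),u(\zeta)\}^p.\tag{2}$$

*Proof.* Maximality and (1) give $|A|^\eta\le|B|^\eta N^{1/p}$, which is the first claim.

**Step 1: functions on $B$.** We show that if $h:G\to\mathbb C$ is supported on $B$ and $|h|\le2$, then
$$\|\widehat h\|_p/|B|\le\big(\mathbb E_B|h|+2\eta\big)\|u\|_p.\tag{3}$$
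If $D\subseteq B$ and $|D|=\theta|B|$, then maximality and the weighted AM–GM inequality give
$$\|\widehat{1_D}\|_p/|B|\le\theta^{1-\eta}\|u\|_p\le(\theta+\eta)\|u\|_p.$$
For $h\ge0$, write $h=\int_0^2 1_{\{h>t\}}\,dt$ and apply the triangle inequality to get (3). The general case follows, because for $p=2k$ the quantity
$$\|\widehat h\|_p^p=N\sum_{x_1+\dots+x_k=y_1+\dots+y_k}\ \prod_{i=1}^k h(x_i)\overline{h(y_i)}$$
does not decrease when $h$ is replaced by $|h|$.

**Step 2: one translate.** Let $\gamma\in S$. Choose $\omega\in\mathbb C$ with $|\omega|=1$ and $\omega\,\mathbb E_B\gamma=u(\gamma)\ge\varepsilon$. Put
$$h=(1-\varepsilon\omega\gamma)1_B,\qquad e_\gamma=|\widehat h|/|B|.$$
Then $|h|\le2$ and $\mathbb E_B|h|^2=1-2\varepsilon u(\gamma)+\varepsilon^2\le1-\varepsilon^2$, so $\mathbb E_B|h|\le1-\varepsilon^2/2$. The identity $\widehat{1_B}(\xi)=\varepsilon\omega\,\widehat{1_B}(\xi+\gamma)+\widehat h(\xi)$ and the bound (3) now give
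$$u(\xi)\le\varepsilon\,u(\xi+\gamma)+e_\gamma(\xi)\quad\text{for all }\xi,\qquad\|e_\gamma\|_p\le(1-\varepsilon^2/4)\|u\|_p.\tag{4}$$

**Step 3: two translates.** Let $\gamma,\gamma'\in S$, and put $v(\xi)=\min\{u(\xi+\gamma),u(\xi+\gamma')\}$. By (4), pointwise,
$$u\le\varepsilon v+\max\{e_\gamma,e_{\gamma'}\}.$$
Since $\max\{e_\gamma,e_{\gamma'}\}^p\le e_\gamma^p+e_{\gamma'}^p$ and $2^{1/p}\le1+1/p\le1+\varepsilon^2/8$, we have
$$\|\max\{e_\gamma,e_{\gamma'}\}\|_p\le2^{1/p}(1-\varepsilon^2/4)\|u\|_p\le(1-\varepsilon^2/8)\|u\|_p.$$
The triangle inequality therefore gives $\|v\|_p\ge(\varepsilon/8)\|u\|_p$. In other words, every $d=\gamma-\gamma'$ in $S-S=S+S$ satisfies
$$\sum_\xi\min\{u(\xi),u(\xi+d)\}^p\ge(\varepsilon/8)^p\|u\|_p^p.$$
Summing over $d\in S+S$ proves (2). ∎

*Proof of Theorem 1.* Put $L=8/\varepsilon$ and $\eta=\varepsilon^2/8$. If $N\le L^{1/(\eta\delta)}$, any one-element subset of $A$ works. Otherwise, let $p$ be the least even integer with $L^p\ge N^\delta$. Then
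$$p>1/\eta,\qquad N^{1/p}\le L^{1/\delta},\qquad L^p\le L^2N^\delta.$$
Take $B$, $u$ and $S$ from Lemma 2. Then $|B|\ge L^{-1/(\eta\delta)}|A|$, as required. Hölder's inequality and (1) give
$$\sum_\zeta u(\zeta)^{p-2}\le N^{2/p}\|u\|_p^{p-2}\le N^{2/p}\|u\|_p^p.$$
Using $\min\{a,b\}^p\le a^2b^{p-2}$ in (2), we conclude that
$$|S+S|\le L^pN^{2/p}\|u\|_2^2\le L^{2+2/\delta}\,\frac{N^{1+\delta}}{|B|}\le L^{4/\delta}\,\frac{N^{1+\delta}}{|B|}.\qquad∎$$

This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Supplement: small doubling at a lower threshold

Hosseini and Lovett also bound the doubling constant of the spectrum when the threshold is allowed to change. Lemma 2 gives this too.

**Theorem 3.** *Let $0<\varepsilon,\delta<1/2$, put $R=8\cdot2^{3/\delta}/\delta$, and let $A\subseteq G$ be nonempty. There are $A'\subseteq A$ and $\varepsilon'\ge\varepsilon^{O(R)}$ such that $S=\operatorname{Spec}_{\varepsilon'}(A')$ satisfies*
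$$|A'|\ge|A|/C,\qquad|S|\ge|\operatorname{Spec}_\varepsilon(A)|/C,\qquad|S+S|\le CN^\delta|S|,$$
*where $C\le\exp\big((1/\varepsilon)^{O(R)}\big)$.*

Since $R=O(2^{4/\delta})$, this recovers the bounds given by the proof of [3, Theorem 1.3]. The statement printed there has $\varepsilon'\ge\varepsilon^{2^{1/\delta}}$, but its proof allows $4/\delta$ applications of $\rho\mapsto\rho^2/2$ and so gives $\varepsilon'\ge\varepsilon^{O(2^{4/\delta})}$. We do not claim the printed exponent.

*Proof.* Put
$$L=16/\varepsilon,\qquad\tau=L^{-R},\qquad\eta=(\varepsilon\tau/2)^2/8,\qquad C_1=\tau^{-1/\eta}.$$
Then $C=\max\{2C_1/\varepsilon,\,12/\delta\}$ has the required size. If $N\le C_1$, take $A'=A$ and $\varepsilon'=\varepsilon$. So assume $N>C_1$.

**Claim.** *For every nonempty $X\subseteq G$ there are $B\subseteq X$ with $|B|\ge|X|/C_1$ and $t\in[\varepsilon\tau/2,\varepsilon/2]$ such that $S=\operatorname{Spec}_t(B)$ satisfies $|S+S|\le(12/\delta)N^\delta|S|$.*

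To prove the claim, define for $q>0$
$$W(q)=\max_{\emptyset\ne B\subseteq X}\ (|B|/|X|)^{\eta q}\sum_\xi u_B(\xi)^q\ \in[1,N].$$
Let $p_0$ be the largest number of the form $2^m$, $m\in\mathbb Z$, with $L^{p_0}\le N^{\delta/4}$. Consider $p=p_0/2^j$ for $0\le j\le\lfloor3/\delta\rfloor$. The ratios $W(p/2)/W(p)$ have product at most $N$, so we can fix one such $p$ with $W(p/2)\le N^{\delta/3}W(p)$. Since $N^{1/p_0}<L^{8/\delta}$, we have $N^{1/p}\le1/\tau$. As $N>C_1$, this forces $p>1/\eta$. In particular $p$ is an even integer.

Let $B$ attain $W(p)$, and write $u=u_B$. Lemma 2, applied to $X$, gives $|B|\ge|X|/C_1$. The choice of $p$ gives
$$\sum_\xi u(\xi)^{p/2}\le N^{\delta/3}\|u\|_p^p.\tag{5}$$
List the values of $u$ as $1=a_1\ge\dots\ge a_N$, and choose $r$ maximizing $ra_r^p$. Then $ra_r^p\ge1$, so $a_r\ge N^{-1/p}\ge\tau$. Also $a_i^p\le ra_r^p/i$ for all $i$, so $\|u\|_p^p\le(1+\log N)\,ra_r^p$.

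Take $t=\varepsilon a_r/2$. Then $|S|\ge r$ and $\eta\le t^2/8$. Apply (2) at threshold $t$, using $\min\{a,b\}^p\le(ab)^{p/2}$ and (5):
$$|S+S|\le(L/a_r)^pN^{2\delta/3}\|u\|_p^p\le N^{11\delta/12}(1+\log N)\,r\le(12/\delta)N^\delta|S|.$$
This proves the claim.

Now use the claim to remove disjoint sets $B_1,\dots,B_s$ from $A$, with thresholds $t_1,\dots,t_s$, until at most $\varepsilon|A|/2$ elements remain. Each $B_i$ has size at least $\varepsilon|A|/(2C_1)\ge|A|/C$, so $s\le C$. Since every $t_i\le\varepsilon/2$, the triangle inequality gives
$$\operatorname{Spec}_\varepsilon(A)\subseteq\bigcup_{i=1}^s\operatorname{Spec}_{t_i}(B_i).$$
Take $(A',\varepsilon')=(B_i,t_i)$ with $|\operatorname{Spec}_{t_i}(B_i)|$ largest. ∎
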